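\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1.25in]{geometry}

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\CH}{\mathrm{CH}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}
\title{Line Transversals from the Colorful Helly Hypothesis:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $d+1$ finite families of convex sets in $\R^d$ such that any $d+1$
sets, one from each family, intersect. By a theorem of Lov\'asz, one of the
families has a common point. Mart\'inez-Sandoval, Rold\'an-Pensado and Rubin
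proved that, moreover, a second family can be pierced by $f(d)$ points unless
$g(d)$ lines suffice to cross all the sets. We give a short proof of their result
from Helly's theorem and one extremal choice. It yields $f(d)=1$, which answers a
question of theirs, together with $g(d)=d(d+1)^{d-1}+1$.
\end{abstract}

\noindent\textbf{Keywords:} \textit{convex sets, Colorful Helly Theorem, line
transversals, halfspaces}

\section{Introduction}

\subsection{Helly-type theorems}

Let $\F$ be a finite family of convex sets in $\R^d$. A \emph{$k$-flat} is an
affine subspace of dimension $k$. The family $\F$ is \emph{crossed} by $n$ flats
if each of its members meets the union of some fixed collection of at most $n$
flats. When the flats are points, we say \emph{pierced}. We write $[k]$ for
$\{1,\dots,k\}$.

The basic result on piercing is Helly's theorem, which we use in the following
form.

\begin{theorem}[Helly \cite{Helly}]\label{thm:helly}
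A finite family of convex sets in $\R^d$ with no common point contains a
subfamily of at most $d+1$ sets with no common point.
\end{theorem}

\begin{definition}
Let $\F_1,\dots,\F_k$ be finite non-empty families of convex sets, not
necessarily disjoint, which we call \emph{color classes}. A \emph{rainbow
selection} is a tuple $(K_1,\dots,K_k)$ with $K_i\in\F_i$ for all $i$. We write
$\CH(\F_1,\dots,\F_k)$ if $K_1\cap\dots\cap K_k\neq\emptyset$ for all rainbow
selections.
\end{definition}

Since the classes are non-empty, this property survives the deletion of a class.

\begin{theorem}[Colorful Helly Theorem; Lov\'asz, see \cite{Barany}]\label{thm:cht}
If $\CH(\F_1,\dots,\F_{d+1})$ holds in $\R^d$, then some class $\F_i$ has a
common point.
\end{theorem}

Mart\'inez-Sandoval, Rold\'an-Pensado and Rubin \cite{MRR} asked what happens to
the other $d$ classes. These may all require arbitrarily many piercing points,
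as when each consists of parallel hyperplanes. The main theorem of \cite{MRR}
says that then boundedly many lines cross all the sets: either a second class is
pierced by $f(d)$ points, or the union of the classes is crossed by $g(d)$ lines.

The proof in \cite{MRR} lowers the dimension of the crossing flats one unit at a
time, through a ``Step-Down'' Lemma. That lemma is a bipartite adaptation of the
Alon--Kleitman method \cite{AKl}. It relies on the Fractional Helly Theorem
\cite{KL}, on linear programming duality, and on weak $\epsilon$-nets both for
points \cite{ABFK} and for hyperplanes \cite{AKa}.

The same paper obtains $f(2)=1$ and asks whether a single point suffices in every
dimension. Gomez-Navarro and Rold\'an-Pensado \cite{GR} repeated the question, and
showed that for two classes in the plane the optimal values are one point and two
lines. For $d\ge3$ we know of no earlier answer, and of no proof of the theorem
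other than the original one.

\subsection{Our results}

We prove the main theorem of \cite{MRR} with $f(d)=1$ and an explicit $g(d)$.

\begin{theorem}\label{thm:main}
Let $d\ge2$, suppose that $\CH(\F_1,\dots,\F_{d+1})$ holds in $\R^d$, and let
$\F_i$ be a class with a common point. Then at least one of the following is
true:
\begin{enumerate}
\item some class $\F_j$ with $j\neq i$ also has a common point;
\item $\F_1\cup\dots\cup\F_{d+1}$ is crossed by $d(d+1)^{d-1}+1$ lines.
\end{enumerate}
\end{theorem}

As in \cite{MRR}, we deduce it from a version with $d$ colors.

\begin{theorem}\label{thm:main-d}
Let $d\ge2$ and suppose that $\CH(\F_1,\dots,\F_d)$ holds in $\R^d$. If no class
has a common point, then $\F_1\cup\dots\cup\F_d$ is crossed by $d(d+1)^{d-1}$
lines.
\end{theorem}

The structure theorem of \cite{MRR} also follows, again with one point per
pierced class.

\begin{theorem}\label{thm:structure}
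Suppose that $\CH(\F_1,\dots,\F_{d+1})$ holds in $\R^d$. Then, for some
$k\in[d]$ and some ordering of the classes,
\begin{enumerate}
\item each of $\F_1,\dots,\F_k$ has a common point, and
\item each of $\F_{k+1},\dots,\F_{d+1}$ is crossed by $(d+1)^{d-k}$ flats of
dimension $k$.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:main}, \ref{thm:main-d} and \ref{thm:structure} imply
Theorems 6, 7 and 8 of \cite{MRR}, respectively (we use the arXiv numbering).
Apart from elementary convexity, the proofs of the first two use only
Theorem~\ref{thm:helly}.

Two of the ideas are borrowed. Replacing a class that has no common point by
$d+1$ halfspaces, and using their boundaries as a transversal, comes from the
two-color Lemma~9 of \cite{MRR}. Choosing an extremal rainbow selection and
exchanging one of its members is the classical way to prove
Theorem~\ref{thm:cht} (see \cite[Theorem 2.12]{ADS}); B\'ar\'any \cite{Barany}
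used such an exchange, with Euclidean distance, for the Colorful Carath\'eodory
Theorem. The new step is to apply the exchange to the halfspaces, \emph{inside the
set that is to be crossed}. With fewer than $d+1$ colors it gives no
contradiction, but it forces the extremal point onto all the bounding hyperplanes
at once. No iteration over the dimension is then needed.

Section~\ref{sec:proofs} reduces the three theorems to a lemma about halfspaces,
and Section~\ref{sec:boundary} proves that lemma. Section~\ref{sec:discussion}
describes what remains open.

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:main-d} and
\ref{thm:structure}}\label{sec:proofs}

We write $\partial H$ for the hyperplane bounding a halfspace $H$.

\begin{lemma}[Boundary Lemma]\label{lem:boundary}
Let $1\le k\le d$, and let $\HH_1,\dots,\HH_k$ be finite families of closed
halfspaces in $\R^d$, none of which has a common point. Let $B$ be a compact
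convex set that meets $H_1\cap\dots\cap H_k$ for every rainbow selection
$(H_1,\dots,H_k)$. Then, for some rainbow selection,
$\partial H_1\cap\dots\cap\partial H_k$ is a $(d-k)$-flat that meets $B$.
\end{lemma}

We first pass from halfspaces to arbitrary convex sets.

\begin{lemma}\label{lem:flats}
Let $1\le k\le d$ and suppose that $\CH(\A_1,\dots,\A_k,\B)$ holds in $\R^d$. If
none of $\A_1,\dots,\A_k$ has a common point, then $\B$ is crossed by $(d+1)^k$
flats of dimension $d-k$.
\end{lemma}

\begin{proof}
We begin with a standard reduction to polytopes. Let $X$ be a finite set that
contains a point from the intersection of each rainbow selection, and replace
every set $K$ by $\conv(K\cap X)\subseteq K$. The hypotheses are preserved, and a
flat that meets the new set meets the old one. So we may assume that all the sets
are polytopes.

Fix $i\in[k]$, and write each member of $\A_i$ as an intersection of finitely many
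closed halfspaces. Taken together, these halfspaces have no common point. By
Theorem~\ref{thm:helly}, they include a family $\HH_i$ of at most $d+1$
halfspaces with no common point.

Every halfspace of $\HH_i$ contains a member of $\A_i$. Hence every $B\in\B$
meets $H_1\cap\dots\cap H_k$ for all choices of $H_i\in\HH_i$. By
Lemma~\ref{lem:boundary}, $B$ meets a $(d-k)$-flat of the form
$\partial H_1\cap\dots\cap\partial H_k$. The families $\HH_i$ do not depend on
$B$, and they determine at most $(d+1)^k$ such flats.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-d}]
Apply Lemma~\ref{lem:flats} with $k=d-1$, taking one class as $\B$ and the others
as $\A_1,\dots,\A_{d-1}$. Each of the $d$ classes is thus crossed by
$(d+1)^{d-1}$ lines.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the first alternative fails, apply Theorem~\ref{thm:main-d} to the $d$ classes
other than $\F_i$, and add a line through a common point of $\F_i$.
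\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Order the classes so that those with a common point come first, and let $m$ be
their number. By Theorem~\ref{thm:cht}, $m\ge1$. If $m\ge d$, take $k=d$; the last
class is crossed by the single flat $\R^d$. Otherwise take $k=m$. Each of the last
$d+1-k$ classes can then serve as $\B$ in Lemma~\ref{lem:flats}, with the other
$d-k$ of them as the families $\A_i$. So it is crossed by $(d+1)^{d-k}$ flats of
dimension $k$.
\end{proof}

\section{Proof of the Boundary Lemma}\label{sec:boundary}

For each rainbow selection $R$, let $x_R$ be the point nearest to the origin
among the points of $B$ that lie in all the halfspaces of $R$. Choose
$R=(H_1,\dots,H_k)$ so that $\|x_R\|$ is as large as possible, and put
\[
x=x_R,\qquad D=\{z\in B:\ \|z\|<\|x\|\}.
\]
The set $D$ is convex, and by the definition of $x_R$,
\begin{equation}\label{eq:empty}
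D\cap H_1\cap\dots\cap H_k=\emptyset.
\end{equation}

\paragraph{The point $x$ lies on every $\partial H_i$.}
Fix $i\in[k]$. As $\HH_i$ has no common point, one of its halfspaces misses $x$.
Substitute this halfspace for $H_i$ in $R$ to obtain a selection $R'$, and let
$y=x_{R'}$. Then $y\neq x$, and $\|y\|\le\|x\|$ by the choice of $R$. Since the
Euclidean ball is strictly convex, all points of the open segment $(x,y)$ have
norm less than $\|x\|$. Both $x$ and $y$ lie in $B$ and in every $H_j$ with
$j\ne i$, so
\begin{equation}\label{eq:segment}
\emptyset\neq(x,y)\subseteq D\cap\bigcap_{j\neq i}H_j.
\end{equation}
By \eqref{eq:empty}, this segment is disjoint from $H_i$. Its endpoint $x$ belongs
to $H_i$, and therefore $x\in\partial H_i$.

\paragraph{The normals of $H_1,\dots,H_k$ are linearly independent.}
By \eqref{eq:empty}, the $k+1$ convex sets $D,H_1,\dots,H_k$ have no common point.
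Any $k$ of them do have one: use \eqref{eq:segment} if $H_i$ is omitted, and the
point $x$ if $D$ is omitted. Let $U$ be the linear span of the normals, and let
$\pi$ be the orthogonal projection onto $U$. Since $H_i=\pi^{-1}(\pi(H_i))$, the
convex sets $\pi(D),\pi(H_1),\dots,\pi(H_k)$ still have no common point, while
any $k$ of them have one. Theorem~\ref{thm:helly}, applied in $U$, gives
$\dim U\ge k$, as required.

\medskip
Thus $\partial H_1\cap\dots\cap\partial H_k$ is a $(d-k)$-flat, and it contains
the point $x\in B$. \qed

\section{Discussion}\label{sec:discussion}

The number of piercing points in Theorems \ref{thm:main} and \ref{thm:main-d} is
optimal, but we make no such claim for the number of lines. In the plane,
Theorem~\ref{thm:main-d} gives six lines, whereas the planar arguments of
\cite{MRR} and \cite{GR} give four and two. In general, a construction in
\cite{MRR} shows that $\lceil (d+1)/2\rceil$ lines may be needed, however many
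piercing points are allowed. This leaves a wide gap.

\begin{problem}
Does Theorem~\ref{thm:main-d} hold with a number of lines that is polynomial
in~$d$?
\end{problem}

Our argument does not settle Conjecture~1 of \cite{MRR}, which asks for crossing
flats whose dimensions, summed over $d$ classes, total at most $d$. Its first
non-trivial case concerns two families in $\R^3$ with $\CH(\A,\B)$, one of which
should be crossed by boundedly many lines. Here Lemma~\ref{lem:flats} provides
only planes. See \cite{BK} for related problems, and \cite{Rubin} for a recent
proof that in any finite family of pairwise intersecting convex sets in $\R^3$,
one line crosses a fixed fraction of the members.

\begin{thebibliography}{99}

\bibitem{ABFK}
N.~Alon, I.~B\'ar\'any, Z.~F\"uredi, and D.~J. Kleitman,
\emph{Point selections and weak $\epsilon$-nets for convex hulls},
Combin. Probab. Comput. \textbf{1} (1992), 189--200.

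\bibitem{AKa}
N.~Alon and G.~Kalai,
\emph{Bounding the piercing number},
Discrete Comput. Geom. \textbf{13} (1995), 245--256.

\bibitem{AKl}
N.~Alon and D.~J. Kleitman,
\emph{Piercing convex sets and the Hadwiger--Debrunner $(p,q)$-problem},
Adv. Math. \textbf{96} (1992), 103--112.

\bibitem{ADS}
N.~Amenta, J.~A. De~Loera, and P.~Sober\'on,
\emph{Helly's theorem: new variations and applications},
Contemp. Math. \textbf{685} (2017), 55--95; arXiv:1508.07606.

\bibitem{Barany}
I.~B\'ar\'any,
\emph{A generalization of Carath\'eodory's theorem},
Discrete Math. \textbf{40} (1982), 141--152.

\bibitem{BK}
I.~B\'ar\'any and G.~Kalai,
\emph{Helly-type problems},
Bull. Amer. Math. Soc. \textbf{59} (2022), 471--502.

\bibitem{GR}
C.~Gomez-Navarro and E.~Rold\'an-Pensado,
\emph{Transversals to colorful intersecting convex sets},
arXiv:2305.16760 (2023).

\bibitem{Helly}
E.~Helly,
\emph{\"Uber Mengen konvexer K\"orper mit gemeinschaftlichen Punkten},
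Jahresber. Deutsch. Math.-Verein. \textbf{32} (1923), 175--176.

\bibitem{KL}
M.~Katchalski and A.~Liu,
\emph{A problem of geometry in $\R^n$},
Proc. Amer. Math. Soc. \textbf{75} (1979), 284--288.

\bibitem{MRR}
L.~Mart\'inez-Sandoval, E.~Rold\'an-Pensado, and N.~Rubin,
\emph{Further consequences of the colorful Helly hypothesis},
Discrete Comput. Geom. \textbf{63} (2020), 848--866; arXiv:1803.06229.

\bibitem{Rubin}
N.~Rubin,
\emph{On lines crossing pairwise intersecting convex sets in three dimensions},
arXiv:2601.17913 (2026).

\end{thebibliography}

\end{document}
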